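# A short proof of the welfare guarantee for boosted VCG auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Mao, Mirrokni and Zuo showed that VCG position auctions with additive boosts of strength $c$ give auto-bidders a $\frac{c+1}{c+2}$ fraction of a benchmark welfare. They proved one version without budgets and, separately, one with budgets. We prove both at once with a single chain of four inequalities. The payment rule enters only through one lemma, which follows by pricing the slots and letting the prices cancel.

## 1. Previous work and what is new

Aggarwal, Badanidiyuru and Mehta [1] proved that second-price auctions give auto-bidders at least half of the optimal welfare. Deng, Mao, Mirrokni and Zuo [4] obtained the factor $\frac{c+1}{c+2}$ for position auctions with boosts. Their Theorem 1.1 treats bidders without budgets, where they also show that the factor is tight. Their Theorem 1.2 treats bidders with budgets.

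The simplest previous proofs of these two theorems that I know are those in [4, Sections 4 and 5]. Each has four stages:

1. Rewrite welfare and revenue as triple sums over auctions, depths $k$, and the top $k$ bidders.
2. At each depth, split the actual and benchmark top-$k$ sets into their intersection and two differences.
3. Compare the two differences, using their equal sizes, the scores and the boost condition.
4. Reassemble the sums.

This is done once for each theorem, with different estimates. Balseiro et al. [3, Lemma 3.1] extend the same decomposition to reserves and inaccurate boosts, without budgets. Dütting et al. [5] also compare top-$k$ sets, to obtain the unboosted factor $\frac12$ when a bidder can win several slots.

**What is new is the proof.** It uses no decomposition by depth and no comparison of sets of winners. Its key step is a revenue bound for *arbitrary* boosts, which is checked one bidder at a time and involves neither values, budgets nor $c$. The two boost conditions of [4] then serve the same purpose: each puts a certain vector in sorted order, so that the rearrangement inequality applies. One argument therefore gives both theorems.

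The ingredients have classical sources. The slot prices are the envy-free prices of Edelman, Ostrovsky and Schwarz [6] and Varian [9], computed from scores instead of bids. Cancelling prices is the usual proof of the first welfare theorem. The lemma is a relative of the core property of Vickrey payments [2, 8]. Bounding revenue by welfare, and setting aside bidders who have reached their budgets, are as in [1, 4]. No result from these papers is assumed below.

## 2. The theorem

There are $n$ bidders and $m$ position auctions. Auction $j$ has slot weights $q_{1j}\ge\dots\ge q_{nj}\ge0$. We pad with slots of weight zero if necessary, and ignore slots beyond the $n$th.

An *allocation* $y$ assigns bidders to slots bijectively in each auction, and $y_{ij}$ denotes the weight that bidder $i$ receives in auction $j$. Bidder $i$ has values $v_{ij}\ge0$ and a budget $B_i\in[0,\infty]$. Her total value and the *liquid welfare* are
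$$
V_i(y)=\sum_j v_{ij}y_{ij},\qquad W(y)=\sum_i\min\{B_i,V_i(y)\}.
$$
Leaving slots empty cannot increase $W$, so bijections suffice for the optimum.

**The auction.** Bidder $i$ bids $b_{ij}\ge0$, receives a boost $z_{ij}\ge0$, and has *score* $r_{ij}=b_{ij}+z_{ij}$. The auction's allocation $x$ assigns slots in order of decreasing score, with ties broken arbitrarily.

Fix one auction, drop the index $j$, and number the bidders so that bidder $i$ gets slot $i$. Her VCG payment is
$$
p_i=\sum_{\ell=i+1}^{n}(r_\ell-z_i)^+\,(q_{\ell-1}-q_\ell). \tag{1}
$$
Let $\mathrm{Rev}$ be the sum of all payments in all auctions.

(The formula printed in [4, Section 2] stops one term early, which would make a single slot free. Formula (1) is the intended rule. For one slot it gives the second price, as in [4, Section 3].)

**The bidders.** We assume two things about the bids.

- **(F)** Each bidder $i$ pays at most $\min\{B_i,V_i(x)\}$ in total.
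- **(U)** Each bidder $i$ with $V_i(x)<B_i$ bids $b_{ij}\ge v_{ij}$ in every auction.

These cover the set $\Theta$ of feasible, undominated profiles in [4]. Condition (F) is feasibility. In $\Theta$, a bidder who has not spent her budget bids $\alpha_iv_{ij}$ with $\alpha_i\ge1$. By (F), this includes every bidder with $V_i(x)<B_i$, which gives (U). We assume neither equilibrium nor uniform bidding.

**Theorem** ([4, Theorems 1.1 and 1.2]). *Let $c\ge0$, and assume (F) and (U). Then*
$$
W(x)\ \ge\ \frac{c+1}{c+2}\,W(y)
$$
*in each of the following cases.*

- **(A) Value-competitive boosts.** *All budgets are infinite, $y$ maximizes $W$, and $z_{ij}-z_{hj}\ge c\,(v_{ij}-v_{hj})$ whenever $v_{ij}>v_{hj}$.*
- **(B) Benchmark-competitive boosts.** *The budgets and the allocation $y$ are arbitrary, and $z_{ij}-z_{hj}\ge c\,v_{ij}$ whenever $y_{ij}>y_{hj}$.*

In [4], the inequality in (B) is required whenever the benchmark gives $i$ one of the original slots and ranks her above $h$. This includes every pair with $y_{ij}>y_{hj}$.

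## 3. The proof

Write $\langle a,y\rangle=\sum_{i,j}a_{ij}y_{ij}$. We use the rearrangement inequality [7, Theorem 368], applied in each auction:

> If $w_{ij}\ge w_{hj}$ whenever $y_{ij}>y_{hj}$, then $\langle w,y\rangle\ge\langle w,x\rangle$ for every allocation $x$.

It holds because swapping a heavier slot to a bidder with larger $w$ never lowers the sum.

**Lemma.** *If $0\le u\le b$ entrywise, then $\langle u+z,\,y-x\rangle\le\mathrm{Rev}$ for every allocation $y$.*

*Proof.* It suffices to treat one auction, numbered as in (1). Put $t_i=u_i+z_i$, so that $z_i\le t_i\le r_i$. Define a price for slot $k$, and bidder $i$'s gain from that slot, by
$$
P_k=\sum_{\ell>k}r_\ell\,(q_{\ell-1}-q_\ell),\qquad g_i(k)=t_iq_k-P_k .
$$
Then
$$
g_i(\ell)-g_i(\ell-1)=(r_\ell-t_i)(q_{\ell-1}-q_\ell).
$$
For $\ell\le i$ this increment is nonnegative, since $r_\ell\ge r_i\ge t_i$. For $\ell>i$ it is at most the corresponding nonnegative term of (1), since $t_i\ge z_i$. Hence
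$$
g_i(k)-g_i(i)\le p_i\qquad\text{for every slot }k .
$$
Take $k$ to be bidder $i$'s slot in $y$, and sum over $i$. Each price occurs once with each sign, leaving $\sum_i t_i(y_i-x_i)\le\sum_i p_i$. ∎

*Proof of the theorem.* Set $u_{ij}=v_{ij}$ if $V_i(x)<B_i$, and $u_{ij}=0$ otherwise. By (U), $0\le u\le b$. The theorem follows from the chain
$$
(c+1)\bigl(W(y)-W(x)\bigr)\ \le\ (c+1)\langle u,\,y-x\rangle\ \le\ \langle u+z,\,y-x\rangle\ \le\ \mathrm{Rev}\ \le\ W(x). \tag{2}
$$
The third inequality is the lemma, and the fourth is (F).

The first holds bidder by bidder. In passing from $x$ to $y$, bidder $i$'s term of $W$ cannot grow if $V_i(x)\ge B_i$. Otherwise its change is at most $V_i(y)-V_i(x)$.

The second says that $\langle z-cu,\,y-x\rangle\ge0$. This is the rearrangement inequality, because $y$ orders the bidders by $z-cu$:

- In case (A), $u=v$. Choose the optimal $y$ that ranks bidders by decreasing value, with ties going to the larger boost. By hypothesis, $z-cv$ is nonincreasing along this ranking.
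- In case (B), $y_{ij}>y_{hj}$ gives $z_{ij}-cu_{ij}\ge z_{ij}-cv_{ij}\ge z_{hj}\ge z_{hj}-cu_{hj}$. ∎

## 4. Further consequences

The proof is complete. The following extensions come from the same argument.

**Other payment rules and lower bids.** The lemma stays true if payments exceed (1). For example, the generalized second price $(r_{i+1}-z_i)^+q_i$ is at least (1). Suppose also that (U) only guarantees $b_{ij}\ge\gamma v_{ij}$ for some $\gamma>0$. Applying the lemma to $\gamma u$ turns (2) into
$$
(c+\gamma)\bigl(W(y)-W(x)\bigr)\le\langle\gamma u+z,\,y-x\rangle\le\mathrm{Rev}\le W(x).
$$
This gives the factor $\frac{c+\gamma}{c+\gamma+1}$, which is stated with a proof sketch in [4, Section 6.1].

**Markets in which only some bidders have budgets.** We always have $u_{ij}\le v_{ij}$ and $u_{hj}\ge v_{hj}\mathbf 1[B_h=\infty]$. So $y$ orders the bidders by $z-cu$, and (2) holds, under the single condition
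$$
z_{ij}-z_{hj}\ \ge\ c\,\bigl(v_{ij}-v_{hj}\mathbf 1[B_h=\infty]\bigr)\qquad\text{whenever }y_{ij}>y_{hj}.
$$
This contains both (A) and (B). The larger boost gap in (B) is required only when the lower-ranked bidder has a finite budget.

**Inaccurate boosts.** Suppose there are no budgets, (F) holds, and $\mu v\le z\le\nu v$ with $0\le\mu\le\nu$. Let $y$ be optimal, and suppose $b_{ij}\ge\gamma v_{ij}$ whenever $y_{ij}>0$. Put $a=\gamma+\mu$ and $M=\max\{a,\nu\}$.

Take $u_{ij}=\gamma v_{ij}$ if $y_{ij}>x_{ij}$, and $u_{ij}=0$ otherwise. Then $u_{ij}+z_{ij}$ is at least $av_{ij}$ in the first case and at most $Mv_{ij}$ in the second. In both cases,
$$
(u_{ij}+z_{ij})(y_{ij}-x_{ij})\ \ge\ v_{ij}\,(a\,y_{ij}-M\,x_{ij}).
$$
Summing, the lemma and (F) give $aW(y)-MW(x)\le W(x)$. That is,
$$
W(x)\ \ge\ \frac{\gamma+\mu}{1+\max\{\gamma+\mu,\ \nu\}}\,W(y).
$$
This is the welfare bound of [3, Lemma 3.1] for auctions without reserves.

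## References

[1] G. Aggarwal, A. Badanidiyuru and A. Mehta. Autobidding with constraints. *WINE 2019*, 17–30.

[2] L. M. Ausubel and P. Milgrom. The lovely but lonely Vickrey auction. In *Combinatorial Auctions*, MIT Press, 2006.

[3] S. Balseiro, Y. Deng, J. Mao, V. Mirrokni and S. Zuo. Robust auction design in the auto-bidding world. *NeurIPS 2021*. arXiv:2111.02468.

[4] Y. Deng, J. Mao, V. Mirrokni and S. Zuo. Towards efficient auctions in an auto-bidding world. *The Web Conference 2021*, 3965–3973. arXiv:2103.13356.

[5] P. Dütting, Y. Li, R. Paes Leme, K. Spendlove and Y. Teng. Autobidding equilibria in sponsored shopping. arXiv:2602.21966, 2026.

[6] B. Edelman, M. Ostrovsky and M. Schwarz. Internet advertising and the generalized second-price auction: Selling billions of dollars worth of keywords. *American Economic Review* 97 (2007), 242–259.

[7] G. H. Hardy, J. E. Littlewood and G. Pólya. *Inequalities*, 2nd ed. Cambridge University Press, 1952.

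[8] H. B. Leonard. Elicitation of honest preferences for the assignment of individuals to positions. *Journal of Political Economy* 91 (1983), 461–479.

[9] H. R. Varian. Position auctions. *International Journal of Industrial Organization* 25 (2007), 1163–1178.
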